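\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Uniqueness theorems for degenerate Beltrami equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lehto provides a homeomorphic solution of a degenerate Beltrami equation whenever a certain integral of the dilatation diverges at every point. We settle the corresponding uniqueness problem. Under Lehto's condition, the normalized solution is unique if and only if the associated Dirichlet energy has no Lavrentiev gap. This is the case if the Lehto integrals grow logarithmically, or if the dilatation has a majorant of finite mean oscillation. Both criteria are sharp: uniqueness can fail when the averages of the dilatation are allowed to grow, however slowly.
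\end{abstract}

\maketitle

\section{Introduction}

A Borel function $\mu\colon\C\to\D$ with compact support will be called a \textit{Beltrami coefficient} if its \textit{dilatation} $K=(1+|\mu|)/(1-|\mu|)$ is locally integrable. A \textit{solution} of the Beltrami equation
\begin{equation}\label{beltrami}
g_{\bar z}=\mu g_z
\end{equation}
on an open set $V$ is a function $g\in W^{1,1}_{\loc}(V)$ that satisfies \eqref{beltrami} almost everywhere and has locally integrable Jacobian $J_g$. A solution $f$ on $\C$ is \textit{principal} if it is a homeomorphism and $f(z)=z+O(1/z)$ at infinity. For bounded $K$ there is exactly one principal solution, by the measurable Riemann mapping theorem. Unbounded dilatations arise in holomorphic dynamics and in conformal welding, and for them the basic existence criterion is due to Lehto. Let $k(x,t)$ be the mean of $K$ over the circle $\partial B(x,t)$, and define the \textit{Lehto integral}
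\[
\Lambda(x;r,R)=\int_r^R\frac{dt}{t\,k(x,t)}.
\]
We say that $\mu$ satisfies \textit{Lehto's condition} if $\Lambda(x;0,1)=\infty$ for every $x\in\C$.

\begin{theorem}[Lehto \cite{Leh}; in this form \cite{RSY2}, {\cite[Section 20.9]{AIM}}]\label{thm:lehto}
If $\mu$ satisfies Lehto's condition, then it has a principal solution.
\end{theorem}

The solution is a subsequential limit of the principal solutions for the \textit{truncations} $\mu\mathbf 1_{\{K\le n\}}$, and the argument gives no uniqueness. Yet uniqueness is what turns a symmetry of $\mu$ into a holomorphic map, and what makes a welding curve well defined.

\begin{problem}\label{problem}
Is the solution in Theorem \ref{thm:lehto} unique? If not always, then when?
\end{problem}

David \cite{Dav} proved existence and uniqueness when $e^{pK}$ is locally integrable for some $p>0$, which covers dilatations with a majorant in BMO \cite{RSY1}. This was extended to subexponential classes; see Brakalova and Jenkins \cite{BJ}, Iwaniec and Martin \cite{IM}, and \cite[Chapter 20]{AIM}. Iwaniec and \v Sver\'ak \cite{IS} obtained a factorization theorem for solutions that are known to lie in $W^{1,2}_{\loc}$. If the equation degenerates only along a circle, then uniqueness is a question of conformal removability, and Astala, Jones, Kupiainen and Saksman \cite{AJKS} treat it in this way, using a theorem of Jones and Smirnov \cite{JS}. On the other hand, the pointwise existence criteria collected in \cite{GRSY} come without a uniqueness statement. As far as we know, Problem \ref{problem} has remained undecided, even for the criterion of finite mean oscillation of Ryazanov, Srebro and Yakubov \cite{RSY3}.

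The answer involves the energy of a real function $u\in W^{1,1}_{\loc}(\C)$, given by
\[
\mathcal E(u)=\int_\C e(u),\qquad e(u)=\frac{4|u_{\bar z}-\mu u_z|^2}{1-|\mu|^2}.
\]

\begin{definition}
The coefficient $\mu$ has \textit{no Lavrentiev gap} if for every real $u\in W^{1,1}_{\loc}(\C)$ with $\mathcal E(u)<\infty$ there are $u_n\in C_c^\infty(\C)$ with $\mathcal E(u-u_n)\to0$.
\end{definition}

We say that Beltrami coefficients $\mu_n$, with dilatations $K_n$, \textit{approximate} $\mu$ if each $K_n$ is bounded, the supports lie in a fixed disk, $\mu_n\to\mu$ almost everywhere, and $K_n\to K$ in $L^1_{\loc}$. The truncations are an example. Our first result is the following characterization.

\begin{theorem}\label{thm:char}
If $\mu$ satisfies Lehto's condition, then the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The principal solution is unique.
\item For every sequence $\mu_n$ approximating $\mu$, the principal solutions for $\mu_n$ converge locally uniformly.
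\item There is a principal solution $f$ such that every solution on an open set $V$ agrees almost everywhere with $h\circ f$, for some holomorphic $h$ on $f(V)$.
\item The coefficient $\mu$ has no Lavrentiev gap.
\end{enumerate}
\end{theorem}

The second result gives conditions that can be read off from $K$. We write $\avg_BP$ for the mean of $P$ over a disk $B$, and $\osc_P(x,r)$ for the mean of $|P-\avg_{B(x,r)}P|$ over $B(x,r)$.

\begin{theorem}\label{thm:unique}
Let $\mu$ be a Beltrami coefficient and let $P\in L^1_{\loc}(\C)$ satisfy $K\le P$. Suppose that every $x\in\C$, with at most countably many exceptions, has one of the following properties:
\[
\textup{(a)}\quad\limsup_{r\to0}\frac{\Lambda(x;r,1)}{\log(1/r)}>0,
\qquad\qquad
\textup{(b)}\quad\limsup_{r\to0}\osc_P(x,r)<\infty.
\]
Then $\mu$ has at most one principal solution. If there are no exceptional points, then Lehto's condition holds, and so do all the statements in Theorem \ref{thm:char}.
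\end{theorem}

Property (b) is the finite mean oscillation of \cite{RSY3}. No uniformity in $x$ is assumed, and neither property implies that $K\in L^p_{\loc}$ for some $p>1$. The third result answers the first question in Problem \ref{problem} in the negative. It also shows that the rates in (a) and (b) cannot be relaxed at all.

\begin{theorem}\label{thm:example}
Let $\varphi\colon(0,1)\to(0,\infty)$ satisfy $\varphi(r)\to\infty$ as $r\to0$. There exist $r_0>0$ and a Beltrami coefficient $\mu$ satisfying Lehto's condition such that
\begin{enumerate}[\upshape(i)]
\item $\avg_{B(x,r)}K\le\varphi(r)$ and $\Lambda(x;r,1)\ge\log(1/r)/\varphi(r)$ for all $x\in\C$, $r\le r_0$,
\item $\exp(K^\theta)$ is locally integrable for every $\theta\in(0,1)$,
\item $\mu$ has uncountably many principal solutions, and
\item the principal solutions for the truncations of $\mu$ do not converge.
\end{enumerate}
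\end{theorem}

Recall that a compact set is \textit{conformally removable} if every homeomorphism of $\C$ that is conformal off the set is affine. We obtain the following consequence, which was known for David maps \cite[Section 2]{LMMN}.

\begin{corollary}\label{cor:removable}
If \textup{(a)} or \textup{(b)} holds at every point, then the principal solution maps compact sets of $\sigma$-finite length onto conformally removable sets.
\end{corollary}

The proof of Theorem \ref{thm:unique} resembles the method that Ntalampekos and Younsi \cite{NY} developed, following \cite{JS}, for the rigidity of circle domains. They bypass the points where a curve meets a bad set by detours, integrate the cost of the detours over a family of curves, and deduce absolute continuity. We apply a covering argument with a similar integration step to $g\circ f^{-1}$, where $f$ and $g$ are two principal solutions. Their detours follow quasihyperbolic geodesics in the complement of a compact set. Our bad set may be dense; we cover it by images of disks, whose boundaries can be viewed as detours, and the point is to choose the radii. Under (a) they are chosen separately at each point, in the spirit of Heinonen and Koskela \cite{HK} and Kallunki and Koskela \cite{KK}. Under (b) they come from the level sets of a maximal function, as in the truncation method of Lewis \cite{Lew}, after a Whitney-type extension similar to that of Jones \cite{Jon}.

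For Theorem \ref{thm:char} we construct, for each function of finite energy, an approximation of $\mu$ in which the mollifications of that function gain no energy. The use of approximations to reach the different solutions created by a Lavrentiev gap is familiar from the work of Zhikov \cite{Zhi}; here the approximating matrices must in addition have determinant one. The example in Theorem \ref{thm:example} is a Cantor construction of the type used by Ponomarev \cite{Pon} and in \cite{KKM}, with disk packings as in \cite{Ast}. Its new feature is that each generation is spread over very many scales. The additional solutions come from quasiconformal deformation, which is also the final step in \cite{NY}.

We note that Theorem \ref{thm:char} parallels the equivalence of conformal and Sobolev removability, recently derived by Ntalampekos \cite{Nta} from a theorem of OpenAI \cite{OAI}. We do not use these results.

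Section \ref{sec2} collects preliminaries, and Theorem \ref{thm:char} is proved in Section \ref{sec3}. The detour argument is in Section \ref{sec4} and the choice of radii is in Section \ref{sec5}, which ends with the proofs of Theorem \ref{thm:unique} and Corollary \ref{cor:removable}. Section \ref{sec6} contains the example, and Section \ref{sec7} some closing remarks.

\section{Preliminaries}\label{sec2}

We write $|S|$ for the area of a set $S$ and $|Dg|$ for the operator norm of the differential. A \textit{null set} is a set of area zero. The notation $X\lesssim Y$ means $X\le CY$, with $C$ independent of the scales and indices under consideration. The covering theorems that we use can be found in \cite[Chapter 2]{Mat}.

\subsection{Homeomorphic solutions}
Every solution satisfies
\begin{equation}\label{distortion}
J_g=(1-|\mu|^2)|g_z|^2\qquad\text{and}\qquad|Dg|^2=KJ_g
\end{equation}
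almost everywhere. A principal solution $f$ has the following standard properties.

\begin{enumerate}[(H1)]
\item It is differentiable almost everywhere, by the Gehring--Lehto theorem \cite[Section 3.3]{AIM}. Since $K\in L^1_{\loc}$, a theorem of Koskela and Mal\'y \cite{KM} gives $J_f>0$ almost everywhere. Hence the Borel set $G_f$ where $f$ is differentiable, $J_f>0$, and \eqref{beltrami} holds has null complement.
\item For every Borel function $F\ge0$ we have $\int_{G_f}(F\circ f)J_f=\int_{f(G_f)}F$; see \cite[3.1.8 and 3.2.5]{Fed}.
\item For every $x$ and almost every $t$, the map $f$ is absolutely continuous on $\partial B(x,t)$, and $\diam f(B(x,t))\le\int_{\partial B(x,t)}|Df|\,ds$.
\end{enumerate}

By (H3), \eqref{distortion}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{circle}
\bigl(\diam f(B(x,t))\bigr)^2\le2\pi t\,k(x,t)\int_{\partial B(x,t)}J_f\,ds
\end{equation}
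for almost every $t$. Integrating and using (H2), we obtain
\begin{equation}\label{lengtharea}
\bigl(\diam f(B(x,r))\bigr)^2\Lambda(x;r,R)\le2\pi|f(B(x,R))|.
\end{equation}
The Cauchy--Schwarz inequality also gives $r^2\le\Lambda(x;r,2r)\int_r^{2r}t\,k(x,t)\,dt$, so
\begin{equation}\label{jensen}
\Lambda(x;r,2r)\ge\bigl(2\avg_{B(x,2r)}K\bigr)^{-1}.
\end{equation}

\subsection{Energy}
Let $*$ denote rotation by $\pi/2$ and let $\xi\wedge\zeta=\langle *\xi,\zeta\rangle$. We can write $e(u)=\langle A\nabla u,\nabla u\rangle$, where $A$ is a symmetric matrix that depends only on the value of $\mu$. The following facts are linear algebra; see \cite[Chapter 16]{AIM}.

\begin{enumerate}[(E1)]
\item The map $\mu\mapsto A$ is a homeomorphism from $\D$ onto the set of positive definite symmetric matrices of determinant one. The eigenvalues of $A$ are $K$ and $1/K$. Consequently $A{*}A=*$, both $|\xi|^2$ and $|A\xi|^2$ are at most $K\langle A\xi,\xi\rangle$, and $|\xi\wedge\zeta|^2\le\langle A\xi,\xi\rangle\langle A\zeta,\zeta\rangle$.
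\item A function $g=u+iv$ satisfies \eqref{beltrami} if and only if $\nabla v=*A\nabla u$. In this case $J_g=e(u)=e(v)$.
\item If $f$ is a principal solution and $\phi$ is smooth and real, then $e(\phi\circ f)=(|\nabla\phi|^2\circ f)J_f$.
\end{enumerate}

\begin{lemma}\label{lem:liouville}
The coefficient $\mu$ has no Lavrentiev gap if and only if every solution $g$ on $\C$ with $\int_\C J_g<\infty$ is constant.
\end{lemma}

\begin{proof}
Since $|\nabla u|^2\le Ke(u)$, convergence in energy implies convergence of gradients in $L^1_{\loc}$. Hence the functions of finite energy, modulo constants, form a Hilbert space, which contains $C_c^\infty(\C)$. An element $u$ is orthogonal to $C_c^\infty(\C)$ exactly when the locally integrable field $A\nabla u$ is divergence free. This means that $*A\nabla u=\nabla v$ for some $v\in W^{1,1}_{\loc}(\C)$. By (E2), the orthogonal complement of $C_c^\infty(\C)$ thus consists of the real parts of the solutions with integrable Jacobian. Such a solution is constant if its real part is.
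\end{proof}

\subsection{Compactness}
The next lemma is the usual proof of Theorem \ref{thm:lehto}. We include it because we need more general approximations than truncations.

\begin{lemma}\label{lem:compact}
Suppose that $\mu$ satisfies Lehto's condition. Let $\mu_n$ approximate $\mu$ and let $f_n$ be the principal solution for $\mu_n$. Then there is a principal solution $f$ for $\mu$ such that, along a subsequence, $f_n\to f$ and $f_n^{-1}\to f^{-1}$ locally uniformly, and $Df_n\to Df$ weakly in $L^1_{\loc}$.
\end{lemma}

\begin{proof}
By the area theorem, the functions $f_n(z)-z$ are uniformly bounded on $\C$ and uniformly $O(1/z)$ at infinity. Fix $x$ and $r\in(0,1)$. The circle means of $K_n$ converge to $k(x,\cdot)$ in $L^1(r,1)$ and are at least $1$, so the corresponding Lehto integrals converge to $\Lambda(x;r,1)$. By \eqref{lengtharea},
\[
\limsup_{n\to\infty}\bigl(\diam f_n(B(x,r))\bigr)^2\le C(x)/\Lambda(x;r,1).
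\]
The right side tends to $0$ with $r$, so the maps $f_n$ are equicontinuous at $x$.

The inverses are quasiconformal, and $\int_{f_n(B)}|Df_n^{-1}|^2=\int_BK_n$ for each disk $B$. Integrating over circles gives
\[
\bigl(\diam f_n^{-1}(B(w,r))\bigr)^2\log(1/r)\le2\pi\int_{B(w,1)}|Df_n^{-1}|^2\le C(w).
\]
Hence the inverses are also equicontinuous. Along a subsequence, $f_n$ and $f_n^{-1}$ converge locally uniformly to a homeomorphism $f$ and its inverse, and $f(z)=z+O(1/z)$.

By \eqref{distortion} we have $\int_S|Df_n|\le(\int_SK_n)^{1/2}|f_n(S)|^{1/2}$ for bounded Borel sets $S$. Thus $Df_n$ is locally equi-integrable. It follows that $f\in W^{1,1}_{\loc}(\C)$ and $Df_n\to Df$ weakly in $L^1_{\loc}$. Equi-integrability also gives $(\mu_n-\mu)(f_n)_z\to0$ in $L^1_{\loc}$, so $f$ satisfies \eqref{beltrami}. Its Jacobian is locally integrable, as for every Sobolev homeomorphism.
\end{proof}

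\section{Uniqueness and the Lavrentiev gap}\label{sec3}

In this section $\mu$ satisfies Lehto's condition. Let $V\subset\C$ be open, let $V_1\subset\subset V$ be open, and let $u\in W^{1,1}_{\loc}(V)$ be a real function with $e(u)\in L^1_{\loc}(V)$. Let $\eta_n$ be a standard mollifier supported in $B(0,1/n)$. We consider only those $n$ for which $u_n=u*\eta_n$ is defined on $V_1$.

\subsection{Adapted approximations}

\begin{lemma}\label{lem:adapted}
There is a sequence $\mu_n$ approximating $\mu$ whose matrices $A_n$ satisfy
\[
\langle A_n\nabla u_n,\nabla u_n\rangle\le e(u)*\eta_n\quad\text{on }V_1.
\]
\end{lemma}

\begin{proof}
Set $M_n=A^{-1}*\eta_n$ and $\kappa_n=K*\eta_n$. By Jensen's inequality, the eigenvalues of $M_n$ lie in $[1/\kappa_n,\kappa_n]$. Let $\xi=\nabla u_n$ at the points of $V_1$ where this vector is non-zero, and let $\xi=(1,0)$ elsewhere in $\C$. With $\zeta=M_n^{-1}\xi$, define
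\begin{equation}\label{matrix}
A_n=\frac{\zeta\otimes\zeta+(*\xi)\otimes(*\xi)}{\langle\xi,\zeta\rangle}.
\end{equation}
This matrix is symmetric and positive definite, has determinant one, and maps $\xi$ to $\zeta$. It is the only matrix with these properties, because any such matrix also maps $*\zeta$ to $*\xi$, and $\xi\wedge*\zeta=\langle\xi,\zeta\rangle>0$. Let $\mu_n$ be the corresponding coefficient. Its dilatation satisfies
\[
K_n\le\operatorname{tr}A_n=\frac{|\zeta|^2+|\xi|^2}{\langle\xi,\zeta\rangle}\le2\kappa_n,
\]
so it is bounded.

The right side of \eqref{matrix} is a continuous function of $M_n$ and $\xi/|\xi|$. By the uniqueness just noted, it equals $M_n^{-1}$ whenever $\det M_n=1$, regardless of $\xi$. Hence $\mu_n=0$ outside the $1/n$-neighborhood of the support of $\mu$. Since $M_n\to A^{-1}$ almost everywhere and the unit circle is compact, we also get $A_n\to A$ almost everywhere. The majorants $2\kappa_n$ converge in $L^1_{\loc}$, so $K_n\to K$ in $L^1_{\loc}$. Thus $\mu_n$ approximates $\mu$.

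Finally, fix $z\in V_1$ with $\nabla u_n(z)\ne0$, and let $\xi,\zeta$ be the vectors at $z$. Then
\begin{align*}
\langle A_n\xi,\xi\rangle&=2\langle\xi,\zeta\rangle-\langle M_n\zeta,\zeta\rangle\\
&=\int\bigl(2\langle\nabla u(y),\zeta\rangle-\langle A(y)^{-1}\zeta,\zeta\rangle\bigr)\eta_n(z-y)\,dy.
\end{align*}
Completing the square shows that the expression in parentheses is at most $e(u)(y)$.
\end{proof}

\begin{lemma}\label{lem:wedge}
Let $\mu_n$ be as in Lemma \ref{lem:adapted}, and let $f$ be a subsequential limit as in Lemma \ref{lem:compact}. Then
\[
\int\nabla u\wedge\nabla(\phi\circ f)=0\quad\text{for all }\phi\in C_c^\infty(f(V_1)).
\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is real. The integrand is integrable by (E1), (E3), and (H2). Put $\phi_n=\phi\circ f_n$. For large $n$ this is a $W^{1,2}$ function with compact support in $V_1$, and $u_n$ is smooth there. Therefore
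\begin{equation}\label{wedge}
\int_{V_1}\nabla u_n\wedge\nabla\phi_n=0.
\end{equation}
Moreover, $\int\langle A_n\nabla\phi_n,\nabla\phi_n\rangle=\|\nabla\phi\|_2^2$, and $\nabla\phi_n\to\nabla(\phi\circ f)$ weakly in $L^1$ by the chain rule.

By Egorov's theorem there is a set $S\subset V_1$, with $|V_1\setminus S|$ as small as we wish, on which $\nabla u$ is bounded and $\nabla u_n\to\nabla u$ uniformly. The part of \eqref{wedge} over $S$ converges to $\int_S\nabla u\wedge\nabla(\phi\circ f)$. By (E1) for $A_n$ and Lemma \ref{lem:adapted}, the remaining part has absolute value at most $\|\nabla\phi\|_2(\int_{V_1\setminus S}e(u)*\eta_n)^{1/2}$. Hence
\[
\Bigl|\int_S\nabla u\wedge\nabla(\phi\circ f)\Bigr|\le\|\nabla\phi\|_2\Bigl(\int_{V_1\setminus S}e(u)\Bigr)^{1/2}.
\]
Now let $|V_1\setminus S|\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}
Lemma \ref{lem:compact} shows that (i) implies (ii).

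Assume (ii). Interlacing two approximating sequences gives a third one, so the limit $f$ in (ii) is the same for all sequences. It is a principal solution by Lemma \ref{lem:compact}. Let $g$ be a solution on $V$, let $\phi\in C_c^\infty(f(V))$, and choose $V_1\subset\subset V$ containing the support of $\phi\circ f$. By (E2), Lemma \ref{lem:wedge} applies to the real and imaginary parts of $g$, and both times it involves the same map $f$. Thus
\[
\int dg\wedge d(\phi\circ f)=0.
\]
Since $f$ and $g$ solve the same equation, $dg=\gamma\,df$ almost everywhere, where $\gamma=g_z/f_z$. As $df\wedge d\bar f=-2iJ_f\,dx\wedge dy$, we obtain
\[
\int\gamma\,(\phi_{\bar w}\circ f)\,J_f=0.
\]
Define $\Gamma=\gamma\circ f^{-1}$ on $f(V\cap G_f)$ and $\Gamma=0$ on the rest of $f(V)$. Since $|\gamma|^2J_f=J_g$, property (H2) gives $\Gamma\in L^2_{\loc}(f(V))$ and $\int\Gamma\phi_{\bar w}=0$ for all test functions $\phi$. By Weyl's lemma, $\Gamma$ agrees almost everywhere with a holomorphic function $\Gamma_0$. Preimages of null sets under $f$ are null, by (H1) and (H2), so $\gamma=\Gamma_0\circ f$ almost everywhere. If $h_0$ is a local primitive of $\Gamma_0$, then $g-h_0\circ f$ is a Sobolev function with zero gradient. This proves (iii).

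Assume (iii), and let $g=h\circ f$ be a solution on $\C$ with integrable Jacobian. Since $f$ is conformal near infinity, the entire function $h'$ is square integrable outside a disk. Hence $h'=0$, and (iv) follows from Lemma \ref{lem:liouville}.

Finally, assume (iv) and let $f_1,f_2$ be principal solutions. Their difference is a solution. Its Jacobian is at most $2J_{f_1}+2J_{f_2}$ by \eqref{distortion}, and is $O(|z|^{-4})$ at infinity. By Lemma \ref{lem:liouville} the difference is constant, and the normalization makes it zero. This proves (i).\qed

\section{Detours}\label{sec4}

In this section and the next, $f$ and $g$ are two principal solutions for the same coefficient $\mu$. Lehto's condition is not assumed. For a disk $B$ we set
\[
\ell(B)=\diam f(B)+\diam g(B).
\]

\begin{definition}
A set $Z\subset\C$ is \textit{negligible} if for each $\varepsilon>0$ it can be covered by countably many closed disks $B_i$ with $\sum_i\ell(B_i)^2<\varepsilon$.
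\end{definition}

Points are negligible by continuity, and so are countable unions of negligible sets.

\begin{proposition}\label{prop:detour}
If every null set is negligible, then $f=g$.
\end{proposition}

\begin{proof}
Let $h=g\circ f^{-1}$ and $Z=\C\setminus(G_f\cap G_g)$. If $z\notin Z$, then $h$ has the complex derivative $g_z(z)/f_z(z)$ at $f(z)$. Set $\rho=|h'|$ on $f(\C\setminus Z)$ and $\rho=0$ on $f(Z)$. Since $(\rho\circ f)^2J_f=J_g$ off $Z$, we have $\rho\in L^2_{\loc}(\C)$ by (H2).

For each $m\in\mathbb N$, cover $Z$ by closed disks $B_{m,i}$ with $\sum_i\ell(B_{m,i})^2<2^{-m}$. Let $L_y$ be the horizontal line at height $y$. We think of bypassing each region $f(B_{m,i})$ that meets $L_y$ along its boundary, and we record the total cost
\[
S_m(y)=\sum_{i:\,f(B_{m,i})\cap L_y\ne\emptyset}\diam g(B_{m,i}).
\]
Then
\[
\int_{-\infty}^\infty S_m(y)\,dy\le\sum_i\diam f(B_{m,i})\diam g(B_{m,i})<2^{-m}.
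\]
Hence, for almost every $y$, we have $S_m(y)\to0$ and $\rho$ is locally integrable on $L_y$.

Fix such a $y$ and a segment $\sigma=[a,b]\subset L_y$. The continuum $h(\sigma)$ is covered by $h(\sigma\setminus f(Z))$ and by the sets $g(B_{m,i})$ that appear in $S_m(y)$. Since $h$ is differentiable at each point of $\sigma\setminus f(Z)$, the first set has Hausdorff $1$-measure at most $\int_\sigma\rho\,ds$. Projecting onto the line through $h(a)$ and $h(b)$, we get
\[
|h(b)-h(a)|\le\int_\sigma\rho\,ds+S_m(y).
\]
Letting $m\to\infty$, we see that $h$ is locally absolutely continuous on $L_y$, with derivative at most $\rho$ in absolute value. The same holds for vertical lines.

Thus $h\in W^{1,2}_{\loc}(\C)$ and $Dh=0$ almost everywhere on $f(Z)$. Off $f(Z)$ we already know that $h_{\bar w}=0$. By Weyl's lemma $h$ is conformal, and by the normalization it is the identity.
\end{proof}

\section{Null sets are negligible}\label{sec5}

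Let $\lambda$ be the measure with density $1+J_f+J_g$. It is locally finite and absolutely continuous.

\subsection{Logarithmic growth}

\begin{lemma}\label{lem:log}
If $Z$ is a null set and \textup{(a)} holds at each point of $Z$, then $Z$ is negligible.
\end{lemma}

\begin{proof}
Fix $x\in Z$ and put $m(t)=\lambda(B(x,t))$. This function is absolutely continuous, and $m(t)\ge\pi t^2$. By \eqref{circle}, for almost every $t$ we have
\[
\ell(B(x,t))^2\le4\pi t\,k(x,t)\,m'(t).
\]
Suppose that $\ell(B(x,t))^2>Nm(t)$ for all $t$ in some interval $(0,R)$. Then
\[
N\Lambda(x;r,R)\le4\pi\log\frac{m(R)}{m(r)}\le4\pi\log\frac{m(R)}{\pi r^2}
\]
for $r<R$. It follows that the upper limit in (a) is at most $8\pi/N$, which is false for large $N$.

Hence $Z=\bigcup_NZ_N$, where $Z_N$ is the set of $x\in Z\cap B(0,N)$ such that
\begin{equation}\label{good}
\ell(B(x,t))^2\le N\lambda(B(x,t))
\end{equation}
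for arbitrarily small $t$. Given $\varepsilon>0$, choose a bounded open set $U\supset Z_N$ with $\lambda(U)<\varepsilon$. By the Besicovitch covering theorem, $Z_N$ is covered by closed disks $B_i\subset U$ that satisfy \eqref{good} and have bounded overlap. Then $\sum_i\ell(B_i)^2\lesssim N\varepsilon$, so $Z_N$ is negligible.
\end{proof}

\subsection{Finite mean oscillation}
We first split $P$ into an exponentially integrable part and a part with bounded averages.

\begin{lemma}\label{lem:split}
Let $P\in L^1_{\loc}(\C)$ be non-negative and let $E$ be a non-empty compact set. Suppose that $\osc_P(x,r)\le N$ for all $x\in E$ and $r\le\delta$. Then there are a function $Q\ge0$, a constant $\kappa>0$, and a bounded open set $V\supset E$ such that $e^{Q/\kappa}\in L^1(V)$ and
\begin{equation}\label{remainder}
\avg_{B(x,r)}|P-Q|\lesssim N\quad\text{for all }x\in E,\ r\le\delta/3.
\end{equation}
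\end{lemma}

\begin{proof}
Let $d(y)=\dist(y,E)$. Define $Q=P$ on $E$ and $Q(y)=\avg_{B(y,d(y))}P$ for $y\notin E$.

Suppose that $0<d(y)\le\delta/3$. Let $x\in E$ be a nearest point to $y$, let $c$ be the mean of $P$ over $B(x,3d(y))$, and put $D_y=B(y,d(y)/2)$. The disk $D_y$ and the disks $B(y',d(y'))$, $y'\in D_y$, lie in $B(x,3d(y))$ and have radius at least $d(y)/2$. So the mean of $|P-c|$ over each of them is at most $36N$. Therefore
\begin{equation}\label{whitney}
\sup_{D_y}|Q-c|\le36N\qquad\text{and}\qquad\avg_{D_y}|P-Q|\le72N.
\end{equation}
If $x\in E$ and $r\le\delta/3$, then $B(x,r)\setminus E$ is covered, up to a null set, by disks $D_y\subset B(x,2r)$ with $y\in B(x,r)\setminus E$ and with bounded overlap. Now \eqref{remainder} follows from \eqref{whitney}.

Next, suppose that $d(y)\le\delta/9$ and $r\le\delta/9$. If $r\le d(y)/2$, then $\osc_Q(y,r)\lesssim N$ by \eqref{whitney}. Otherwise $B(y,r)\subset B(x,3r)$ for some $x\in E$, and $\osc_Q(y,r)\lesssim N$ by \eqref{remainder} and the hypothesis on $P$. Thus $Q$ has BMO norm $\lesssim N$ in each disk $B(x,\delta/9)$, $x\in E$. By the John--Nirenberg inequality \cite{JN}, there is $\kappa$ such that $e^{Q/\kappa}$ is integrable near each point of $E$. Compactness gives $V$.
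\end{proof}

\begin{lemma}\label{lem:maximal}
Let $E$ be a compact subset of a bounded open set $V$. Suppose that $K\le Q+R$ in $V$, where $Q,R\ge0$ and $e^{Q/\kappa}\in L^1(V)$ for some $\kappa>0$. Suppose also that $\avg_{B(x,r)}R\le C$ for all $x\in E$ and $r\le r_1$. Then every null set $Z\subset E$ is negligible.
\end{lemma}

\begin{proof}
Choose open sets $O_l\supset Z$ with $|O_l|\le2^{-l}$, and let
\[
w=e^{Q/\kappa}\mathbf 1_V+\sum_l\mathbf 1_{O_l}\in L^1(\C).
\]
Let $Mw$ be the uncentered maximal function of $w$ over open disks. It is infinite on $Z$. The sets $U_j=\{Mw>2^j\}$, $j\ge1$, are open, contain $Z$, and satisfy $|U_j|\lesssim2^{-j}$. Put $Y_j=U_j\setminus U_{j+1}$. Since $w\le Mw$ almost everywhere,
\begin{equation}\label{level}
Q\le\kappa(j+1)\quad\text{almost everywhere on }Y_j\cap V.
\end{equation}

Fix $j$, and for $x\in Z$ let $r(x)=\dist(x,\C\setminus U_j)/8$. We have $r(x)\lesssim2^{-j/2}$, so for large $j$ the disks $B(x,2r(x))$ lie in $V\cap U_j$ and have radius at most $r_1$. Choose disks $B_i=B(x_i,r(x_i))$ that cover $Z$ and such that the disks $\frac15B_i$ are disjoint. If $2B_i$ meets $2B_l$, then the two radii are comparable, because $r(\cdot)$ is $\frac18$-Lipschitz. Hence the disks $2B_i$ have bounded overlap.

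Let $B=B(x,r)$ be one of the disks $B_i$. We claim that
\begin{equation}\label{decay}
|2B\cap U_{j+s}|\lesssim2^{-s}r^2\quad\text{for }s\ge0.
\end{equation}
If a disk $D$ meets $2B$ and has radius at least $r$, then $12D$ contains a point outside $U_j$, so $\avg_Dw\le144\cdot2^j$. In particular, $\int_{4B}w\lesssim2^jr^2$. Moreover, if $s\ge8$, then a disk that meets $2B$ and on which the mean of $w$ exceeds $2^{j+s}$ must lie in $4B$. So \eqref{decay} follows from the weak type inequality for $M(w\mathbf 1_{4B})$. For $s<8$ it is trivial.

Write $J=J_f+J_g$ and $\lambda_s=\lambda(2B\cap Y_{j+s})$. The sets $Y_{j+s}$, $s\ge0$, cover $2B$ up to a null set. By \eqref{level}, \eqref{decay}, and two applications of the Cauchy--Schwarz inequality,
\[
\Bigl(\int_{2B}(QJ)^{1/2}\Bigr)^2\lesssim r^2\Bigl(\sum_{s\ge0}(j+s)^{1/2}2^{-s/2}\lambda_s^{1/2}\Bigr)^2\lesssim jr^2\sum_{s\ge0}2^{-s/2}\lambda_s.
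\]
We also have $(\int_{2B}(RJ)^{1/2})^2\lesssim r^2\lambda(2B)$. By (H3) and \eqref{distortion}, there is $t\in(r,2r)$ such that the closed disk $B'=\overline B(x,t)$ satisfies $\ell(B')\lesssim r^{-1}\int_{2B}(KJ)^{1/2}$. Therefore
\[
\ell(B')^2\lesssim\lambda(2B)+j\sum_{s\ge0}2^{-s/2}\lambda(2B\cap Y_{j+s}).
\]
The disks $B_i'$ obtained in this way cover $Z$, and the bounded overlap gives
\[
\sum_i\ell(B_i')^2\lesssim\lambda(V\cap U_j)+ja_j,\qquad a_j=\sum_{s\ge0}2^{-s/2}\lambda(V\cap Y_{j+s}).
\]
The first term tends to $0$ as $j\to\infty$. The sets $Y_j$ are disjoint, so $\sum_ja_j\lesssim\lambda(V)<\infty$, and hence $\liminf_jja_j=0$. This shows that $Z$ is negligible.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:unique} and Corollary \ref{cor:removable}}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $f,g$ be principal solutions and let $Z$ be a null set. The exceptional points of $Z$ form a countable set, which is negligible. The points of $Z$ with property (a) form a negligible set by Lemma \ref{lem:log}. Each point with property (b) belongs to one of the sets
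\[
E_N=\{x:|x|\le N\text{ and }\osc_P(x,r)\le N\text{ for all }r\le1/N\},\quad N\in\mathbb N.
\]
These are compact, since $\osc_P(x,r)$ is continuous in $x$. Lemma \ref{lem:split}, followed by Lemma \ref{lem:maximal} with $R=|P-Q|$, shows that $Z\cap E_N$ is negligible. Thus $Z$ is negligible, and $f=g$ by Proposition \ref{prop:detour}.

For the last assertion, note that (a) implies $\Lambda(x;0,1)=\infty$. If (b) holds at $x$, then the means of $P$ over $B(x,r)$ and $B(x,2r)$ differ by a bounded amount for small $r$. Hence $\avg_{B(x,r)}K\lesssim\log(1/r)$, and \eqref{jensen} again gives $\Lambda(x;0,1)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:removable}]
Let $f$ be the principal solution, let $S$ be a compact set of $\sigma$-finite length, and let $\psi$ be a homeomorphism of $\C$ that is conformal off $f(S)$. Then $g=\psi\circ f$ is a solution on $\C\setminus S$. Since $g$ is a homeomorphism of $\C$, its Jacobian is integrable on bounded subsets of $\C\setminus S$, and so is $|Dg|$ by \eqref{distortion}. Almost every horizontal or vertical line meets $S$ in a countable set. As $g$ is continuous, it is locally absolutely continuous on almost all such lines. Thus $g$ is a solution on $\C$, and $\psi$ is entire by Theorem \ref{thm:char}(iii). Being injective, it is affine.
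\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec6}

Let $\tilde\varphi(r)=\inf_{s\le r}\min\{\varphi(s)/10,\log(1/s)\}$. This function is non-increasing and tends to $\infty$ as $r\to0$. It suffices to construct $\mu$ with properties (ii)--(iv) and
\begin{equation}\label{target}
\avg_{B(x,r)}K\le\tilde\varphi(r)\quad\text{for all }x\text{ and all small }r.
\end{equation}
Indeed, we may sum \eqref{jensen} over dyadic radii. Then Lehto's condition follows from $\tilde\varphi(r)\le\log(1/r)$, and (i) follows from the monotonicity of $\tilde\varphi$ and $\tilde\varphi\le\varphi/10$.

\subsection{The construction}
Let $T(z)=z+\bar z/3$, a diagonal linear map with dilatation $2$ and determinant $8/9$. Fix a diffeomorphism $H$ of $\C$ that is the identity outside $\D$ and satisfies $H^{\pm1}=T^{\pm1}$ on $B(0,1/4)$. For instance, take the time-one map of the vector field $\chi(z)(\log T)z$, where $\chi\in C_c^\infty(\D)$ equals $1$ on $B(0,1/2)$. Let $C_0\ge2$ be the maximal dilatation of $H$, and set
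\[
b=5C_0^2,\qquad n_j=2C_0b^j,\qquad\sigma_j=\exp(-b^j/j^2),\qquad\tau_j=\exp(-1/j^2).
\]
Note that $\sigma_j\le e^{-b}$ and $2\sigma_j^2\le1/(2b)$ for $j\ge1$. Choose $\delta_j\in(0,1)$ decreasing to $0$ so that
\begin{equation}\label{delta}
\tilde\varphi(\delta_j)\ge9n_{j+1}.
\end{equation}

Let $S_j$ be the radial stretch that equals $z$ for $|z|\ge1$, equals $z|z|^{b^{-j}-1}$ for $\sigma_j\le|z|\le1$, and equals $\tau_jz/\sigma_j$ for $|z|\le\sigma_j$. Let $\Phi_j=S_j\circ H^{\pm1}$, with the upper sign for odd $j$ and the lower sign for even $j$. This map is the identity outside $\D$. On the ellipse $T^{\mp1}(\overline B(0,\sigma_j))$, whose area is at most $2\pi\sigma_j^2$, it is a positive multiple of $T^{\pm1}$ and has image $\overline B(0,\tau_j)$. On the rest of $\D$ its dilatation lies between $b^j/C_0$ and $C_0b^j$.

We now define quasiconformal maps $f_j$ and compact sets $E_j$, with $E_j'=f_j(E_j)$ a finite union of disjoint closed disks. On each component of $E_j$, the map $f_j$ will be affine, and its linear part will be a positive multiple of $T$ for odd $j$ and of the identity for even $j$. We start with $f_0=\mathrm{id}$ and $E_0=\overline\D$.

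Given $f_{j-1}$, choose in the interior of each component of $E'_{j-1}$ finitely many disjoint closed disks $\overline B(a,\rho)$ that fill all but a fraction $2^{-j}$ of its area. Their preimages under $f_{j-1}$ are ellipses, which we call the \textit{$j$-cells}. By Vitali's theorem, we can arrange that both the disks and the $j$-cells have diameter at most $\delta_j$. Let $\Theta_j(w)=a+\rho\,\Phi_j((w-a)/\rho)$ on each chosen disk and $\Theta_j(w)=w$ elsewhere. Define
\[
f_j=\Theta_j\circ f_{j-1},\qquad E_j'=\bigcup\overline B(a,\tau_j\rho),\qquad E_j=f_j^{-1}(E_j').
\]
The inductive requirements are preserved.

The set $E_{j-1}\setminus E_j$ splits into two parts. On the \textit{$j$-gaps}, which lie outside the $j$-cells, the dilatation of $f_j$ is at most $2$. On the \textit{$j$-rings}, which lie inside the $j$-cells, it is between $b^j/(2C_0)$ and $n_j$. Note that $b^{j+1}/(2C_0)>n_j$. The set $E_j$ occupies at most a fraction $2\sigma_j^2$ of each $j$-cell, so $|E_j|\le2\pi\sigma_j^2$. On the other hand, $E'=\bigcap_jE_j'$ satisfies
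\[
|E'|\ge\pi\prod_{j\ge1}(1-2^{-j})\tau_j^2>0.
\]
For $i\ge j$ we have $f_i=f_j$ outside $E_j$. We let $\mu$ be the coefficient of $f_j$ outside $E_j$, for every $j$, and set $\mu=0$ on the remaining null set.

\subsection{The dilatation}
We have $K\le n_j$ outside $E_j$. For $i\ge j$, the set $E_{i-1}\setminus E_i$ occupies at most a fraction $(2b)^{j-i}$ of each $j$-cell, and there $K\le n_jb^{i-j}$. Hence the mean of $K$ over a $j$-cell is at most $2n_j$. In particular, $K$ is locally integrable.

If $r\ge\delta_j$, then the $j$-cells that meet $B(x,r)$ lie in $\overline B(x,2r)$. Outside the $j$-cells we have $K\le n_{j-1}$. Therefore
\[
\avg_{B(x,r)}K\le n_{j-1}+8n_j\le9n_j.
\]
For $\delta_{j+1}\le r\le\delta_j$ we apply this with $j+1$ in place of $j$ and use \eqref{delta}. This proves \eqref{target} for $r\le\delta_1$. For $\theta<1$ we have
\[
\int_{E_1}\exp(K^\theta)\le2\pi\sum_{j\ge1}\exp\bigl(n_{j+1}^\theta-2b^j/j^2\bigr)<\infty,
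\]
which proves (ii).

\subsection{The solutions}
For $i\ge j$, the maps $f_i$ and $f_{j-1}$ agree outside the $j$-cells and send each $j$-cell onto the same disk, of diameter at most $\delta_j$. Hence $f_j$ converges uniformly to a map $f$.

For $\nu\in\D$, let $\psi^\nu$ be the principal solution for the coefficient $\nu\mathbf 1_{E'}$. The coefficient of $\psi^\nu\circ f_j$ equals $\mu$ outside $E_j$, and its dilatation on $E_j$ is bounded independently of $j$. Since $|E_j|\to0$, these coefficients approximate $\mu$. By Lemma \ref{lem:compact}, the limit $\psi^\nu\circ f$ is a principal solution for $\mu$. The maps $\psi^\nu$ are distinct because $|E'|>0$, and $f=\psi^0\circ f$ is a homeomorphism. This proves (iii).

Finally, let $g_j$ be the principal solution for $\mu\mathbf 1_{\{K\le n_j\}}$, and put $\psi_j=g_j\circ f_j^{-1}$. This truncation equals $\mu$ outside $E_j$, so $\psi_j$ is conformal outside $E_j'$. Inside $E_j$ it vanishes on the rings of all later generations and has dilatation at most $2$ on the gaps. Hence $\psi_j$ is $4$-quasiconformal. On the image under $f_j$ of the $(j+1)$-rings, the coefficient of $\psi_j$ is that of $f_j^{-1}$, namely $0$ for even $j$ and $-1/3$ for odd $j$. This image fills $E_j'$ except for a set of area at most $\pi(2^{-j-1}+2\sigma_{j+1}^2)$, and these areas are summable.

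It follows that the coefficients of $\psi_j$ converge almost everywhere to $0$ along even $j$, and to $-\frac13\mathbf 1_{E'}$ along odd $j$. By Lemma \ref{lem:compact} and uniqueness for bounded dilatations, $\psi_j$ converges to the identity along even $j$ and to $\psi^{-1/3}$ along odd $j$. Thus the sequence $g_j=\psi_j\circ f_j$ has the two distinct limit points $f$ and $\psi^{-1/3}\circ f$. This proves (iv).\qed

\section{Further remarks}\label{sec7}

The assumption of compact support is only a normalization. Suppose that $\mu$ is defined in a domain $\Omega$, that $K\le P\in L^1_{\loc}(\Omega)$, and that (a) or (b) holds at every point of $\Omega$, where in (a) the upper limit of integration is any small radius. For each disk $D\subset\subset\Omega$, the coefficient $\mu\mathbf 1_D$ satisfies the hypotheses of Theorem \ref{thm:unique} with no exceptional points. Hence all solutions on $D$ are holomorphic functions of one homeomorphism. In particular, any two homeomorphic solutions on $\Omega$ differ by a conformal map.

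Corollary \ref{cor:removable}, applied to the unit circle, shows that a welding curve produced by Theorem \ref{thm:lehto} is conformally removable as soon as (a) holds at every point. The argument in \cite{AJKS} derives removability from H\"older continuity, which uses estimates that are uniform in the point and valid at all small scales. Here a sequence of scales at each point is enough.

We close by indicating the scope of the results. The exact criterion for an individual coefficient satisfying Lehto's condition is the absence of a Lavrentiev gap. Properties (a) and (b) are optimal as growth conditions, by Theorem \ref{thm:example}, but they are not necessary. For example, they may fail at a single point without affecting uniqueness. We also do not claim that they cover the subexponential classes of \cite{IM}. In all of these cases, Theorem \ref{thm:char} turns uniqueness into the density of smooth functions in the energy space.

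\end{document}
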